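\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsfonts}

\newcommand{\abs}[1]{\left| #1 \right|}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{trace}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Third-order asymptotics for the band-limited channel]{Third-order coding asymptotics for Shannon's band-limited channel and Gaussian waveform channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many messages can be sent in time $T$, with error probability $\varepsilon$, over the continuous-time band-limited Gaussian channel. The logarithm of this number is
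$CT+\sqrt{VT}\,\Phi^{-1}(\varepsilon)+(\tfrac12+\beta)\log T+o(\log T)$.
Here $C$ is Shannon's capacity, $V$ is the dispersion predicted by sampling at the Nyquist rate, and $\beta$ is an explicit function of the signal-to-noise ratio that the sampled model misses. For an arbitrary filter we prove a normal approximation whose error is bounded by the trace defect of a time-frequency limiting operator, and we show that the square-root law fails for sufficiently fragmented pass bands. These results rest on a third-order estimate for parallel Gaussian channels with a remainder that is bounded independently of the number of channels.
\end{abstract}

\maketitle

\section{Introduction}

Shannon's formula $C=W\log(1+\rho)$ gives the capacity of a Gaussian channel with bandwidth $W$ and signal-to-noise ratio $\rho$ \cite{Sh}. It is usually derived by replacing a signal of duration $T$ with $2WT$ samples. Since no nonzero signal is limited both in time and in frequency, this step needs a justification. For the capacity, one was given by Holsinger, Wyner and Gallager \cite{Ho,Wy,Ga}. For the sampled channel, much more than the capacity is now known: the logarithm of the optimal code size has been determined up to a bounded error \cite{Ha,PPV,TT}.

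This article finds the second- and third-order terms for the continuous-time channel itself. Sampling predicts the term of order $\sqrt T$ correctly, but in general not the term of order $\log T$. If the pass band is rough, it does not even predict the order of the second term.

The proofs do not require the asymptotics of individual eigenvalues. We show that, up to a bounded error, the coding problem depends on just two sums over the spectrum of the channel. We then compare these sums with their limits by means of a trace identity.

\section{The Gaussian waveform channel}
\label{sec_model}

Let $h\in L^2(\R)$ be real and nonzero, and assume that the \emph{gain} $g=|\widehat h|^2$ is bounded, where $\widehat h(\xi)=\int h(t)e^{-2\pi i\xi t}dt$. The transmitter chooses a real signal $x$, supported on $[0,T]$, with $\norm{x}_2^2\le PT$. The receiver observes
\begin{equation}
\label{eq_channel}
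dY(t)=(h*x)(t)\,dt+dB(t),\qquad t\in\R,
\end{equation}
where $dB$ is standard white noise. This is the model of \cite[Chapter 8]{Ga} with unrestricted observation time. (For noise of spectral density $N_0/2$, replace $P$ with $2P/N_0$.) Given $0<\varepsilon<1$, let $M^*(T,\varepsilon)$ be the largest number of equiprobable messages that can be transmitted with average error probability at most $\varepsilon$. Logarithms are natural, and $\Phi$ is the standard normal distribution function.

The \emph{water level} $\theta$ is defined by $\int_\R(\theta-1/g)_+\,d\xi=P$. Set
\begin{equation}
\label{eq_CV}
C=\frac12\int_\R\log_+(\theta g)\,d\xi,\qquad
V=\frac12\int_\R\Big(1-\frac1{\theta^2g^2}\Big)_+d\xi .
\end{equation}
For an \emph{ideal filter} $g=\mathbf 1_\Omega$, with $\Omega=-\Omega$, we write $\rho=P/\abs\Omega$. Then
\[
\theta=1+\rho,\qquad C=\frac{\abs\Omega}{2}\log(1+\rho),\qquad
V=\frac{\abs\Omega}{2}\,\frac{\rho(2+\rho)}{(1+\rho)^2}.
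\]
Shannon's channel is the case $\Omega=[-W,W]$.

The classical coding theorem states that $\log M^*(T,\varepsilon)\sim CT$. For the discrete-time Gaussian channel with $N$ samples, the term of order $\sqrt N$ was found by Hayashi \cite{Ha} and by Polyanskiy, Poor and Verd\'u \cite{PPV}. The next term is $\frac12\log N+O(1)$, by the converse in \cite{PPV} and the achievability bound of Tan and Tomamichel \cite{TT}. The dispersion of parallel channels, and of discrete-time channels with colored noise, is given in \cite{PPV09}. In continuous time, Sakai, Tan and Kova\v{c}evi\'c \cite{STK} found the second-order term for the Poisson channel, together with bounds on the third. Kim \cite{Kim} studied Gaussian signaling at finite time-bandwidth product by water-filling over prolate spheroidal functions. We are not aware of an earlier determination of the second- and third-order terms for \eqref{eq_channel}.

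Taking $N=\abs\Omega T$ in the discrete-time expansion suggests the third-order term $\frac12\log T$. Our first result shows that each band adds a correction to it.

\begin{theorem}[Band-limited channel]
\label{th_main}
Let $g=\mathbf 1_\Omega$, where $\Omega=-\Omega$ is a union of $\nu$ disjoint compact intervals of positive length. Then, as $T\to\infty$,
\[
\log M^*(T,\varepsilon)=CT+\sqrt{VT}\,\Phi^{-1}(\varepsilon)
+\Big(\frac12+\nu\beta(\rho)\Big)\log T+o(\log T),
\]
where
\begin{equation}
\label{eq_beta}
\beta(\rho)=\frac1{2\pi^2}\int_0^\rho\Big(\frac1{1+u}-\frac1{1+\rho}\Big)\log u\,du .
\end{equation}
\end{theorem}

In terms of the dilogarithm,
\[
2\pi^2\beta(\rho)=\log\rho\,\log(1+\rho)+\mathrm{Li}_2(-\rho)-\frac{\rho(\log\rho-1)}{1+\rho}.
\]
The correction is negative for $\rho\le1$ and grows like $(\log\rho)^2/(4\pi^2)$ as $\rho\to\infty$. At $30$ dB it is about $0.83$, which exceeds the coefficient $\frac12$ of the sampled model.

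To treat general filters, let $r(t)=\int g(\xi)e^{2\pi i\xi t}d\xi$ and consider the operator
\[
A_Tx(t)=\int_0^T r(t-t')x(t')\,dt',\qquad x\in L^2([0,T]).
\]
It is positive, with $\norm{A_T}\le\norm g_\infty$ and $\tr A_T=T\int g$. Its \emph{trace defect} is
\begin{equation}
\label{eq_defect}
\Delta(T)=T\int_\R g^2\,d\xi-\tr A_T^2=\int_\R\min(\abs t,T)\abs{r(t)}^2dt .
\end{equation}
By dominated convergence, $\Delta(T)=o(T)$.

\begin{theorem}
\label{th_general}
For every filter as above, as $T\to\infty$,
\[
\log M^*(T,\varepsilon)=CT+\sqrt{VT}\,\Phi^{-1}(\varepsilon)+\frac12\log T+O\big(1+\Delta(T)\big).
\]
The remainder is $O(1)$ if $g\in H^{1/2}(\R)$, it is $O(\log T)$ if $g$ has bounded variation, and it is $o(\sqrt T)$ if $\norm{g(\cdot+\delta)-g}_2=o(\abs\delta^{1/4})$ as $\delta\to0$.
\end{theorem}

Section \ref{sec_rough} shows that this remainder is attained, and that the exponent $1/4$ is sharp.

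Let $\{\psi_k\}$ be a real orthonormal basis of $L^2([0,T])$ with $A_T\psi_k=\lambda_k\psi_k$. The functions $h*\psi_k$ are orthogonal, with squared norms $\lambda_k$. The noise orthogonal to their span is independent of the message and of the rest of the output. Hence \eqref{eq_channel} is equivalent to the family of \emph{parallel channels}
\begin{equation}
\label{eq_parallel}
Y_k=\sqrt{\lambda_k}\,x_k+Z_k,\qquad \sum_kx_k^2\le E,
\end{equation}
where $E=PT$ and the $Z_k$ are independent standard normal variables. The gains change with $T$, so results about repeated use of a fixed channel do not apply. We prove an estimate that is uniform in the gains.

\begin{theorem}
\label{th_parallel}
Let $\lambda_k\ge0$ be a finite sequence or a sequence tending to zero, not identically zero, and let $E>0$. Define $\vartheta$ by $\sum_k(\vartheta-1/\lambda_k)_+=E$, and set
\[
\cC=\frac12\sum_k\log_+(\vartheta\lambda_k),\qquad
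\cV=\frac12\sum_k\Big(1-\frac1{\vartheta^2\lambda_k^2}\Big)_+ .
\]
If $\vartheta\max_k\lambda_k\le s^*$, then the largest size $M^*$ of a code for \eqref{eq_parallel} with average error probability at most $\varepsilon$ satisfies
\[
-K(\varepsilon,s^*)\le\log M^*-\cC-\sqrt{\cV}\,\Phi^{-1}(\varepsilon)-\frac12\log(1+\cV)\le K(\varepsilon).
\]
The constants depend only on the indicated parameters.
\end{theorem}

\section{Analysis of the water-filling sums}
\label{sec_spectral}

In this section $T$ is large, and the constants implied by $\lesssim$ and $O(\cdot)$ may depend on $g$, $P$ and $\varepsilon$. We write $\Delta=\Delta(T)$. We denote by $\theta_T,C_T,V_T$ the quantities $\vartheta,\cC,\cV$ associated with the eigenvalues of $A_T$ and with $E=PT$. The following lemma compares sums over these eigenvalues with integrals.

\begin{lemma}
\label{lemma_trace}
Let $F:[0,\infty)\to\R$ be Lipschitz and vanish on $[0,b]$, where $b>0$. Then
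\begin{equation}
\label{eq_lip}
\Big|\sum_kF(\lambda_k)-T\int_\R F(g)\,d\xi\Big|\le \mathrm{Lip}(F)\sqrt{2T\Delta\norm g_1/b}.
\end{equation}
If $F$ also has a Lipschitz derivative, the left-hand side is at most $\frac12\mathrm{Lip}(F')\Delta$.
\end{lemma}

The second assertion is a case of an inequality of Laptev and Safarov \cite{LS}. Section \ref{sec_tech} contains a proof of both.

\subsection{Proof of Theorem \ref{th_general}}
Let $E_T(\vartheta)=\sum_k(\vartheta-1/\lambda_k)_+$. This function is convex, with $E_T(0)=0$ and $E_T(\theta_T)=PT$. Together with \eqref{eq_lip}, this gives
\begin{equation}
\label{eq_level}
\abs{\frac\theta{\theta_T}-1}\le\frac{\abs{E_T(\theta)-PT}}{PT}\lesssim\sqrt{\Delta/T}.
\end{equation}
In particular, $\theta_T\to\theta$.

The function $v(s)=\frac12(1-s^{-2})_+$ is $1$-Lipschitz. By \eqref{eq_lip} and \eqref{eq_level},
\[
\abs{V_T-VT}\le\abs{\theta_T-\theta}\sum_k\lambda_k+\Big|\sum_kv(\theta\lambda_k)-VT\Big|\lesssim\sqrt{T\Delta}.
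\]
Thus $\sqrt{V_T}=\sqrt{VT}+O(\sqrt\Delta)$ and $\log(1+V_T)=\log T+O(1)$. Theorem \ref{th_parallel}, with $s^*=2\theta\norm g_\infty$, yields
\begin{equation}
\label{eq_reduction}
\log M^*(T,\varepsilon)=C_T+\sqrt{VT}\,\Phi^{-1}(\varepsilon)+\frac12\log T+O(1+\sqrt\Delta).
\end{equation}

The bound \eqref{eq_lip} is too weak for $C_T$, so we use the dual form of water-filling, which involves a smoother function. Let
\[
\varphi(s)=\frac12\Big(\log s-1+\frac1s\Big)\mathbf 1_{\{s>1\}},\qquad
D_T(\vartheta)=\frac{PT}{2\vartheta}+\sum_k\varphi(\vartheta\lambda_k).
\]
Then $\varphi'(s)=(s-1)_+/(2s^2)$ is $\frac12$-Lipschitz, and
\begin{equation}
\label{eq_dual}
D_T'(\vartheta)=\frac{E_T(\vartheta)-PT}{2\vartheta^2},\qquad
\min_{\vartheta>0}D_T(\vartheta)=D_T(\theta_T)=C_T .
\end{equation}
In the same way, $D(\vartheta)=P/(2\vartheta)+\int\varphi(\vartheta g)$ has minimum $D(\theta)=C$. Lemma \ref{lemma_trace} gives $\abs{D_T(\vartheta)-TD(\vartheta)}\le\vartheta^2\Delta/4$. Evaluating at $\theta$ and at $\theta_T$, we obtain
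\begin{equation}
\label{eq_CT}
\abs{C_T-CT}\lesssim\Delta .
\end{equation}
The expansion follows from \eqref{eq_reduction} and \eqref{eq_CT}.

It remains to estimate $\Delta$. If $g\in H^{1/2}$, then $\Delta$ is bounded, by \eqref{eq_defect}. In general, set $\omega(\delta)=\norm{g(\cdot+\delta)-g}_2$. Computing $\tr A_T^2$ on the Fourier side gives
\begin{equation}
\label{eq_fejer}
\Delta(T)=\frac12\int_\R\omega(\delta)^2\,\frac{\sin^2(\pi T\delta)}{(\pi\delta)^2}\,d\delta
\le\int_\R\omega(\delta)^2\min(T^2,\delta^{-2})\,d\delta .
\end{equation}
If $g$ has bounded variation, then $\omega(\delta)^2\lesssim\min(\abs\delta,1)$, and so $\Delta\lesssim\log T$. (This is the continuous-time form of the Fej\'er kernel estimate used in \cite{AR} to control sums of discrete prolate eigenvalues.) If $\omega(\delta)^2=o(\abs\delta^{1/2})$, then \eqref{eq_fejer} gives $\Delta=o(\sqrt T)$. \qed

\subsection{Proof of Theorem \ref{th_main}}
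For any ideal filter we have $0\le\lambda_k\le1$ and
\[
\sum_k\lambda_k=\abs\Omega T,\qquad \sum_k\lambda_k(1-\lambda_k)=\Delta .
\]
If $F$ is Lipschitz on $[0,1]$ and $F(0)=0$, then $\abs{F(t)-tF(1)}\lesssim t(1-t)$. Taking $F(t)=(\theta-1/t)_+$, we get $\abs{E_T(\theta)-PT}\lesssim\Delta$. The first inequality in \eqref{eq_level} then gives $\abs{\theta_T-\theta}\lesssim\Delta/T$. Since $E_T$ is monotone, \eqref{eq_dual} shows that
\begin{equation}
\label{eq_gap}
0\le D_T(\theta)-C_T\lesssim\Delta^2/T .
\end{equation}
Moreover,
\begin{equation}
\label{eq_G}
D_T(\theta)=CT+\sum_kG(\lambda_k),\qquad G(t)=\varphi(\theta t)-t\varphi(\theta).
\end{equation}

Now let $\Omega$ consist of $\nu$ intervals. Then $2\pi it\,r(t)$ is a signed sum of $2\nu$ exponentials with distinct frequencies. Hence $4\pi^2t^2\abs{r(t)}^2$ equals $2\nu$ plus finitely many oscillating terms, and \eqref{eq_defect} gives
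\begin{equation}
\label{eq_mass}
\Delta=\frac\nu{\pi^2}\log T+O(1).
\end{equation}
We use the theorem of Landau and Widom \cite{LW}: for each fixed $0<t<1$,
\[
\#\{k:\lambda_k>t\}=\abs\Omega T+\frac\nu{\pi^2}\log\Big(\frac{1-t}{t}\Big)\log T+o(\log T).
\]
It implies that the measures
\[
\mu_T=\frac1{\log T}\sum_k\lambda_k(1-\lambda_k)\,\delta_{\lambda_k}
\]
converge to $\nu\pi^{-2}dt$ against continuous functions with compact support in $(0,1)$. By \eqref{eq_mass} the total masses converge as well, so the convergence holds against all bounded continuous functions on $(0,1)$. One such function is $G(t)/(t(1-t))$. Therefore
\begin{align*}
\lim_{T\to\infty}\frac1{\log T}\sum_kG(\lambda_k)
&=\frac\nu{\pi^2}\int_0^1\frac{G(t)}{t(1-t)}\,dt
=\frac\nu{\pi^2}\int_0^1G'(t)\log\frac{1-t}t\,dt\\
&=\frac\nu{2\pi^2}\int_{1/\theta}^1\Big(\frac1t-\frac1{\theta t^2}\Big)\log\frac{1-t}t\,dt .
\end{align*}
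The last step uses $\int_0^1\log\frac{1-t}t\,dt=0$. The substitution $u=(1-t)/t$ turns the result into $\nu\beta(\rho)$. By \eqref{eq_gap} and \eqref{eq_G},
\[
C_T=CT+\nu\beta(\rho)\log T+o(\log T),
\]
and \eqref{eq_reduction} completes the proof. \qed

\section{Coding bounds for parallel Gaussian channels}
\label{sec_coding}

We now prove Theorem \ref{th_parallel}. Set $s_k=\vartheta\lambda_k$ and $u_k=x_k/\sqrt\vartheta$. Call an index \emph{active} if $s_k>1$; there are finitely many such indices. Let
\[
a_k=(1-1/s_k)_+,\qquad n=\sum_ka_k,\qquad m=\sum_ka_k^2 .
\]
The channel becomes $Y_k=\sqrt{s_k}\,u_k+Z_k$, with the constraint $\norm u^2\le n$. We have $m\le n$ and $\cV=n-m/2$, so that $n/2\le\cV\le n$.

Let $W_u$ be the law of the output when the input is $u$. Let $Q$ be the law of independent centered normal variables with variances $\max(s_k,1)$, and let $\ell(u,y)=\log\frac{dW_u}{dQ}(y)$. Define
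\[
w_+(u)=\sum_{s_k>1}a_ku_k^2,\qquad w_-(u)=\sum_{s_k\le1}(1-s_k)u_k^2 .
\]
Under $W_u$, a direct computation gives
\begin{equation}
\label{eq_ell}
\begin{aligned}
\ell(u,Y)={}&\cC-\frac{n-\norm u^2}2-\frac{w_-(u)}2\\
&-\sum_k\frac{a_k}2(Z_k^2-1)+\sum_k\sqrt{\min(s_k,1/s_k)}\;u_kZ_k .
\end{aligned}
\end{equation}
The first line is the mean. The variance is
\begin{equation}
\label{eq_var}
\sigma(u)^2=\cV-(n-\norm u^2)-w_-(u)-\big(w_+(u)-m\big).
\end{equation}

A codeword may place all its energy on one coordinate, and the Berry--Esseen theorem then gives no useful bound for \eqref{eq_ell}. We use the following substitute. It is proved in Section \ref{sec_tech}, as are the other lemmas of this section.

\begin{lemma}
\label{lemma_normal}
Let $F=\mu+\sum_k\big(\alpha_k(Z_k^2-1)+\beta_kZ_k\big)$ have finite variance $\sigma^2$. Assume that $\abs{\alpha_k}\le1$ and that only finitely many $\alpha_k$ are nonzero.
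\begin{itemize}
\item[(a)] If $\sigma>0$, then $\abs{\Prob(F\le\mu+\sigma z)-\Phi(z)}\le3/\sigma$ for all $z\in\R$.
\item[(b)] There are $c,K>0$, depending only on $\varepsilon$, such that
\[
\Prob\big(F\le\mu+\sigma\Phi^{-1}(\varepsilon)+K\big)\ge\varepsilon+\frac c{1+\sigma}.
\]
\end{itemize}
\end{lemma}

\subsection{The upper bound}
Here all constants depend only on $\varepsilon$. Let $z=\Phi^{-1}(\varepsilon)$. The quantity $w_+(u)-m$ affects the variance \eqref{eq_var} but not the mean in \eqref{eq_ell}. We therefore modify $Q$ so that it also penalizes this quantity. Mixtures of output distributions were used for the same purpose, for discrete channels, by Tomamichel and Tan \cite{ToTa}. In our case two components suffice.

Let
\[
S(y)=\sum_{s_k>1}a_k\Big(\frac{y_k^2}{s_k}-1\Big),\qquad
t=\begin{cases}\abs z\sqrt{2/n},& n\ge32z^2,\\ 0,& n<32z^2,\end{cases}
\]
and define a probability measure by
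\[
dQ'=\frac{\cosh(tS)}{\E_Q\cosh(tS)}\,dQ .
\]
We have $t\le1/4$, and $\E e^{x(Z^2-1)}\le e^{2x^2}$ for $\abs x\le1/4$. Hence $\E_Q\cosh(tS)\le e^{2t^2m}\le e^{4z^2}$.

Fix an admissible input $u$, and let $\varsigma\in\{-1,1\}$ be a sign of $w_+(u)-m$. Then
\begin{equation}
\label{eq_tilt}
\log\frac{dW_u}{dQ'}(Y)\le F+\log2+4z^2,\qquad F=\ell(u,Y)-t\varsigma S(Y).
\end{equation}
Under $W_u$,
\[
S(Y)=w_+(u)-m+\sum_{s_k>1}a_k\Big(\frac{Z_k^2-1}{s_k}+\frac{2u_kZ_k}{\sqrt{s_k}}\Big),
\]
so $\Var S(Y)\le2m+4\norm u^2\le6n$. Thus $F$ has the form required in Lemma \ref{lemma_normal}. Let $\mu$ and $\sigma^2$ be its mean and variance, and set
\[
d(u)=(n-\norm u^2)+w_-(u)+\abs{w_+(u)-m}.
\]
By \eqref{eq_ell}, \eqref{eq_var} and $\cV\ge n/2$,
\[
\mu\le\cC-t\,d(u),\qquad \big|\sigma-\sqrt\cV\big|\le d(u)\sqrt{2/n}+t\sqrt{6n}.
\]
If $n\ge32z^2$, the terms containing $d(u)$ cancel, and we obtain
\begin{equation}
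\label{eq_quantile}
\mu+\sigma z\le\cC+z\sqrt\cV+O(1).
\end{equation}
If $n<32z^2$, the same bound holds, because $\mu\le\cC$ and both $\sigma^2$ and $\cV$ are at most $3n/2$. In either case $\sigma\lesssim\sqrt{1+n}$.

Lemma \ref{lemma_normal}(b), \eqref{eq_tilt} and \eqref{eq_quantile} now provide a number $\gamma=\cC+z\sqrt\cV+O(1)$ and a constant $c>0$ such that, for every admissible $u$,
\[
W_u\Big(\log\frac{dW_u}{dQ'}\le\gamma\Big)\ge\varepsilon+\frac c{\sqrt{1+n}} .
\]
We conclude with the standard argument of \cite{VH,HN}. Consider a code with words $u^1,\dots,u^M$, disjoint decoding sets $B_1,\dots,B_M$, and average error probability at most $\varepsilon$. Splitting each $B_j$ according to whether $dW_{u^j}/dQ'$ exceeds $e^\gamma$, we get
\[
1-\varepsilon\le\frac1M\sum_jW_{u^j}(B_j)\le1-\varepsilon-\frac c{\sqrt{1+n}}+\frac{e^\gamma}M\sum_jQ'(B_j).
\]
The last sum is at most $1$. Hence $\log M\le\gamma+\frac12\log(1+n)+O(1)$, as required. \qed

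\subsection{The lower bound}
Here constants depend only on $\varepsilon$ and $s^*$. Since $\cC\le s^*n/2$ and $M^*\ge1$, we may assume that $n$ is large.

Let $\pi$ be the law of independent centered normal variables $U_k$ with variances $a_k$. The output law induced by $\pi$ is $Q$. Therefore the conditional law of $U$ given $Y=y$ is $d\pi_y=e^{\ell(\cdot,y)}d\pi$. As in \cite[Chapter 7]{Ga}, we condition $\pi$ on a thin shell,
\[
\Gamma=\{u:\ n-400\le\norm u^2\le n\}.
\]

\begin{lemma}
\label{lemma_shell}
With absolute constants,
\[
\pi(\Gamma)\gtrsim(1+m)^{-1/2},\qquad
\E_\pi\big[\,\abs{w_+(U)-m}\ \big|\ \Gamma\,\big]\lesssim\sqrt{1+m}.
\]
\end{lemma}

Conditioning costs a factor $\sqrt{1+m}$. We recover it by estimating the likelihood and the energy jointly; a related refinement for discrete channels appears in \cite{SMG}. Write $\eta_k=y_k/\sqrt{s_k}$ for active $k$, and call $y$ \emph{good} if
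\[
\sum_{s_k>1}a_k\min(\eta_k^2,1)\ge n/4 .
\]

\begin{lemma}
\label{lemma_joint}
If $y$ is good, then for all $x\in\R$,
\[
\pi_y\big(U\in\Gamma,\ x\le\ell(U,y)\le x+1\big)\lesssim\frac1{\sqrt{n(1+m)}} .
\]
\end{lemma}

Draw $M$ codewords independently from $\pi(\cdot\,|\,\Gamma)$, and decode by maximum likelihood. Let $U$ be the transmitted word, $Y$ the output, and $\overline U$ another codeword.

\textbf{Step 1}. Under $Q$ the $\eta_k$ are independent and standard normal, and $\E\min(\eta_k^2,1)=1-2\Phi'(1)>1/2$. By Chebyshev's inequality, the outputs that are not good have $Q$-measure at most $16m/n^2\le16/n$. The law of $Y$ is bounded by $Q/\pi(\Gamma)$, so
\begin{equation}
\label{eq_bad}
\Prob(Y\text{ is not good})\lesssim n^{-1/2}.
\end{equation}
If $y$ is good, we sum the bound of Lemma \ref{lemma_joint} over unit intervals and use Lemma \ref{lemma_shell}:
\begin{equation}
\label{eq_pair}
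\Prob\big(\ell(\overline U,y)\ge x\big)
=\frac1{\pi(\Gamma)}\int_{\Gamma\cap\{\ell(\cdot,y)\ge x\}}e^{-\ell(u,y)}\,d\pi_y(u)
\le\frac{K_1e^{-x}}{\sqrt n}.
\end{equation}
Given $z\in\R$, let $\gamma=\cC+z\sqrt\cV$ and $M=\lceil e^\gamma\sqrt n/K_1\rceil$. Apply the union bound conditionally on $(U,Y)$, as in \cite{PPV}. By \eqref{eq_bad} and \eqref{eq_pair}, the expected error probability is at most
\begin{equation}
\label{eq_rcu}
\begin{aligned}
&\E\min\big(1,e^{\gamma-\ell(U,Y)}\big)+O(n^{-1/2})\\
&\qquad=\int_0^\infty e^{-x}\,\Prob\big(\ell(U,Y)\le\gamma+x\big)\,dx+O(n^{-1/2}).
\end{aligned}
\end{equation}

\textbf{Step 2}. Let $u\in\Gamma$ be supported on the active indices. The mean in \eqref{eq_ell} is at least $\cC-200$, and $\sigma(u)^2\ge\norm u^2/s^*\gtrsim n$. Lemma \ref{lemma_normal}(a) gives, for $x\ge0$,
\[
W_u\big(\ell(u,Y)\le\gamma+x\big)\le\Phi(z)+\frac{\abs z\,\big|\sqrt\cV-\sigma(u)\big|+x+203}{\sigma(u)} .
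\]
By \eqref{eq_var} and Lemma \ref{lemma_shell},
\[
\E\big|\sqrt\cV-\sigma(U)\big|\le\frac{400+\E\abs{w_+(U)-m}}{\sqrt\cV}\lesssim1 .
\]
Hence \eqref{eq_rcu} is at most $\Phi(z)+K_2(1+\abs z)/\sqrt n$. This is at most $\varepsilon$ for $z=\Phi^{-1}(\varepsilon)-K_3/\sqrt n$, provided that $K_3$ is a sufficiently large constant and $n\ge K_3^2$. Some code of size $M$ therefore has error probability at most $\varepsilon$, and
\[
\log M\ge\cC+\sqrt\cV\,\Phi^{-1}(\varepsilon)+\frac12\log n-O(1).
\]
This completes the proof of Theorem \ref{th_parallel}. \qed

\begin{remark}
For $N$ uses of $k$ fixed parallel channels with a total power constraint, \cite{TT} records a gap between the achievable third-order term $\frac12\log N$ and the converse bound $\frac{k+1}2\log N$. Theorem \ref{th_parallel} shows that the term is $\frac12\log N+O(1)$.
\end{remark}

\section{Channels with fragmented pass bands}
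\label{sec_rough}

For an ideal filter, $C$ and $V$ depend on $\Omega$ only through its measure. One might thus expect the second-order law
\begin{equation}
\label{eq_law}
\log M^*(T,\varepsilon)=CT+\sqrt{VT}\,\Phi^{-1}(\varepsilon)+o(\sqrt T)
\end{equation}
to hold for every pass band. It does not, and at low signal-to-noise ratio we can say exactly when it holds.

\begin{theorem}
\label{th_rough}
Let $g=\mathbf 1_\Omega$, where $\Omega=-\Omega$ has finite positive measure, and assume that $\rho\le1$. Define $R(T)$ by
\[
\log M^*(T,\varepsilon)=CT+\sqrt{VT}\,\Phi^{-1}(\varepsilon)+\frac12\log T-R(T).
\]
There are $c,K>0$ such that, for all large $T$,
\[
c\,\Delta(T)-K\le R(T)\le K\big(1+\Delta(T)\big).
\]
In particular, \eqref{eq_law} holds if and only if $\Delta(T)=o(\sqrt T)$.
\end{theorem}

\begin{proof}
The upper bound is contained in Theorem \ref{th_general}. For $s>1$ we have $\varphi''(s)=(2-s)/(2s^3)$, so $\varphi$ is convex on $[0,2]$. Since $\theta=1+\rho\le2$, the function $-G$ from \eqref{eq_G} is concave on $[0,1]$. It vanishes at $0$ and $1$, and it equals $\varphi(\theta)/\theta>0$ at $1/\theta$. Consequently $-G(t)\gtrsim t(1-t)$. By \eqref{eq_dual} and \eqref{eq_G},
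\[
CT-C_T\ge-\sum_kG(\lambda_k)\gtrsim\Delta(T).
\]
The lower bound now follows from \eqref{eq_reduction}.
\end{proof}

\begin{remark}
Every exponent between $1/2$ and $1$ occurs, even for bounded pass bands. Let $1/2\le\kappa<1$ and $l_j=j^{-1/\kappa}$. Starting at $\xi=1$, place intervals of lengths $l_1,l_2,\dots$, with a gap of length $l_j$ after the $j$-th one. Let $\Omega$ consist of these intervals and their reflections. For $0<\abs\delta\le1$,
\[
\abs\delta\,\#\{j:l_j\ge\abs\delta\}\le\omega(\delta)^2\le4\sum_j\min(l_j,\abs\delta),
\]
so $\omega(\delta)^2\asymp\abs\delta^{1-\kappa}$. By \eqref{eq_fejer}, $\Delta(T)\asymp T^\kappa$.

Suppose that $\rho\le1$. For $\kappa=1/2$ we have $\omega(\delta)\asymp\abs\delta^{1/4}$, and \eqref{eq_law} fails. For $\kappa>1/2$ we obtain $CT-\log M^*(T,\varepsilon)\asymp T^\kappa$, for every $\varepsilon\in(0,1)$.
\end{remark}

\section{Conclusions and outlook}

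We have computed the optimal code size of the band-limited Gaussian channel to third order. The coefficient of $\log T$ is the sum of $\frac12$, which comes from coding, and $\nu\beta(\rho)$, which comes from the band edges. For a general filter, the trace defect bounds the error of the normal approximation, and this bound is attained. The results for ideal filters also apply when the inputs are strictly band-limited, with energy at most $PT$, and the receiver listens only during $[0,T]$. Indeed, that channel has the same nonzero gains $\lambda_k$.

We have not proved that the remainder in Theorem \ref{th_main} is bounded. The coding error is $O(1)$ by Theorem \ref{th_parallel}, so what remains is a question about the sum in \eqref{eq_G}. Our lower bounds concern the average error probability, and we do not know whether they hold with the same precision for the maximal one. It would also be interesting to treat models in which the filter is replaced by a constraint on the out-of-band energy \cite{Wy,Kim}.

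\section{Technical lemmas}
\label{sec_tech}

\subsection{Proof of Lemma \ref{lemma_trace}}
Each $|\widehat\psi_k|^2$ is a probability density, and $\int g|\widehat\psi_k|^2=\lambda_k$. By Parseval's identity, $\sum_k|\widehat\psi_k(\xi)|^2=T$ for every $\xi$. It follows that
\begin{equation}
\label{eq_sumvar}
\sum_k\int(g-\lambda_k)^2|\widehat\psi_k|^2=T\int g^2-\sum_k\lambda_k^2=\Delta
\end{equation}
and
\begin{equation}
\label{eq_diff}
T\int F(g)-\sum_kF(\lambda_k)=\sum_k\int\big(F(g)-F(\lambda_k)\big)|\widehat\psi_k|^2 .
\end{equation}
The integrand in \eqref{eq_diff} vanishes unless $g+\lambda_k>b$, and
\[
\sum_k\int_{\{g+\lambda_k>b\}}|\widehat\psi_k|^2\le\frac1b\sum_k\int(g+\lambda_k)|\widehat\psi_k|^2=\frac{2T\norm g_1}b .
\]
Thus \eqref{eq_lip} follows from \eqref{eq_sumvar} and the Cauchy--Schwarz inequality.

If $F'$ is Lipschitz, subtract $F'(\lambda_k)(g-\lambda_k)$ inside the $k$-th integral in \eqref{eq_diff}. This does not change the integral. What is left is bounded by $\frac12\mathrm{Lip}(F')(g-\lambda_k)^2$, and \eqref{eq_sumvar} applies again. \qed

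\subsection{Proof of Lemma \ref{lemma_normal}}
(a) We use Stein's method in the form given by Nourdin and Peccati \cite{NP}. We may assume that $\mu=0$. After merging the terms with $\alpha_k=0$ into one normal variable, we may also assume that the sum is finite. Gaussian integration by parts gives $\E[Ff(F)]=\E[\tau f'(F)]$ for Lipschitz $f$, where
\[
\tau=\sum_k(\alpha_kZ_k+\beta_k)(2\alpha_kZ_k+\beta_k).
\]
(The variable $F$ has a density, so $f'(F)$ is defined almost surely.) We have
\[
\E\tau=\sigma^2,\qquad \Var\tau=\sum_k(8\alpha_k^4+9\alpha_k^2\beta_k^2)\le9\sigma^2 .
\]
The bounded solution of Stein's equation $f'(x)-xf(x)=\mathbf 1_{\{x\le z\}}-\Phi(z)$ satisfies $\abs{f'}\le1$; see \cite{NP}. Evaluating it at $F/\sigma$ and taking expectations,
\[
\abs{\Prob(F\le\sigma z)-\Phi(z)}\le\E\abs{1-\tau/\sigma^2}\le3/\sigma .
\]

(b) Let $z=\Phi^{-1}(\varepsilon)$ and $K_0=4/\min_{[z,z+1]}\Phi'$. If $\sigma\ge K_0$, part (a) gives
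\[
\Prob(F\le\mu+\sigma z+K_0)\ge\Phi(z+K_0/\sigma)-3/\sigma\ge\varepsilon+1/\sigma .
\]
Let $K=K_0\big(\abs z+\sqrt{2/(1-\varepsilon)}\,\big)$, which is at least $K_0$. If $\sigma<K_0$, Chebyshev's inequality gives $\Prob(F\le\mu+\sigma z+K)\ge(1+\varepsilon)/2$. So (b) holds with $c=(1-\varepsilon)/2$. \qed

\subsection{Proof of Lemma \ref{lemma_shell}}
Write $U_k=\sqrt{a_k}\,\zeta_k$, with $\zeta_k$ independent and standard normal. Then $F=\norm U^2-n=\sum_ka_k(\zeta_k^2-1)$ has variance $\sigma^2=2m$.

\textbf{Step 1}. If $\sigma\ge30$, Lemma \ref{lemma_normal}(a) gives
\[
\pi(\Gamma)\ge\Prob(-30\le F\le0)\ge\frac{30\,\Phi'(1)-6}\sigma\ge\frac1\sigma .
\]
Suppose that $\sigma<30$. We have $\E F^4=3\sigma^4+48\sum_ka_k^4\le15\sigma^4$, so $(\E\abs F)^2\ge\sigma^2/15$ by H\"older's inequality. Since $F$ is centered, $\frac12\E\abs F\le\sigma\,\Prob(F\le0)^{1/2}$. Hence $\Prob(F\le0)\ge1/60$. Chebyshev's inequality gives $\Prob(F<-400)\le1/120$, and so $\pi(\Gamma)\ge1/120$. This proves the first estimate.

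\textbf{Step 2}. We have $w_+(U)-m=\sum_ka_k^2(\zeta_k^2-1)$, which has variance at most $2m$. By Step 1, it suffices to show that
\begin{equation}
\label{eq_local}
\E\big[\abs{w_+(U)-m}\,\mathbf 1_\Gamma(U)\big]\lesssim1 .
\end{equation}
This is clear if $m\le2$. Otherwise, since $a_k\le1$, we can split the indices into two sets $J_1,J_2$ with $\sum_{k\in J_j}a_k^2\ge(m-1)/2\ge m/4$. Let $w_j=\sum_{k\in J_j}a_k^2(\zeta_k^2-1)$.

Once the variables indexed by $J_1$ are fixed, the event $U\in\Gamma$ confines $\sum_{k\in J_2}a_k\zeta_k^2$ to an interval of length $400$. By Lemma \ref{lemma_normal}(a), this has probability $O(m^{-1/2})$. Therefore $\E[\abs{w_1}\mathbf 1_\Gamma]\lesssim m^{-1/2}\,\E\abs{w_1}\lesssim1$. The same holds for $w_2$, and \eqref{eq_local} follows. \qed

\subsection{Proof of Lemma \ref{lemma_joint}}
All sums run over the active indices. Under $\pi_y$ we can write
\[
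U_k=a_k\eta_k+\tau_k\zeta_k,\qquad \tau_k^2=a_k(1-a_k),
\]
with $\zeta_k$ independent and standard normal. Up to additive terms that depend only on $y$, the variables $\ell(U,y)$ and $\norm U^2$ are, respectively,
\[
\sum_k\Big(\tau_k\eta_k\zeta_k-\frac{a_k}2\zeta_k^2\Big)\qquad\text{and}\qquad
\sum_k\big(2a_k\tau_k\eta_k\zeta_k+\tau_k^2\zeta_k^2\big).
\]
Let $\Psi(p,q)$ be their joint characteristic function. For $\abs p,\abs q\le1$, set
\[
\alpha_k=a_k\Big((1-a_k)q-\frac p2\Big),\qquad b_k=\sqrt{a_k}\,(p+2a_kq),\qquad \chi_k=\min(\eta_k^2,1).
\]
In $p\,\ell(U,y)+q\norm U^2$, the coefficient of $\zeta_k^2$ is $\alpha_k$ and the coefficient of $\zeta_k$ is $\sqrt{1-a_k}\,\eta_kb_k$.

For real $\alpha$ and $b$,
\[
\big|\E e^{i(\alpha\zeta^2+b\zeta)}\big|
=(1+4\alpha^2)^{-1/4}\exp\Big(-\frac{b^2}{2(1+4\alpha^2)}\Big)
\le(1+4\alpha^2+2b^2)^{-1/4}.
\]
Since $1-a_k\ge1/s^*$, $\abs{\alpha_k}\le1$ and $\abs{b_k}\le3$, there is $c=c(s^*)>0$ such that
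\[
\abs{\Psi(p,q)}\le e^{-cH},\qquad H=\sum_k(\alpha_k^2+\chi_kb_k^2).
\]
To bound $H$ from below, we use the identities
\[
\sqrt{a_k}\,p=(1-a_k)b_k-2\sqrt{a_k}\,\alpha_k,\qquad
a_k(1-a_k)q=\alpha_k+\frac{a_kp}2 .
\]
The first gives $\chi_ka_kp^2\le8(\alpha_k^2+\chi_kb_k^2)$. As $y$ is good, summing over $k$ yields $np^2\le32H$. The second then gives $mq^2\lesssim H+mp^2\lesssim H$. Hence, with a smaller $c$,
\[
\abs{\Psi(p,q)}\le e^{-c(np^2+mq^2)},\qquad \abs p,\abs q\le1 .
\]

We finish with Esseen's concentration inequality \cite{Es}: a random vector in $\R^2$ with characteristic function $\Psi$ lies in any given unit square with probability at most an absolute constant times $\int_{[-1,1]^2}\abs\Psi$. (It follows by majorizing the indicator of the square with a multiple of a product of Fej\'er kernels.) Here the integral is $O\big((n(1+m))^{-1/2}\big)$, and the event in the lemma corresponds to a union of $400$ unit squares. \qed

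\begin{thebibliography}{99}

\bibitem{AR} L. D. Abreu and J. L. Romero, MSE estimates for multitaper spectral estimation and off-grid compressive sensing, \emph{IEEE Trans. Inform. Theory} 63 (2017).

\bibitem{Es} C. G. Esseen, On the Kolmogorov--Rogozin inequality for the concentration function, \emph{Z. Wahrsch. Verw. Gebiete} 5 (1966).

\bibitem{Ga} R. G. Gallager, \emph{Information Theory and Reliable Communication}, Wiley, 1968.

\bibitem{Ha} M. Hayashi, Information spectrum approach to second-order coding rate in channel coding, \emph{IEEE Trans. Inform. Theory} 55 (2009).

\bibitem{HN} M. Hayashi and H. Nagaoka, General formulas for capacity of classical-quantum channels, \emph{IEEE Trans. Inform. Theory} 49 (2003).

\bibitem{Ho} J. L. Holsinger, Digital communication over fixed time-continuous channels with memory, with special application to telephone channels, Technical Report 430, MIT Research Laboratory of Electronics, 1964.

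\bibitem{Kim} Y. J. D. Kim, Faster-than-Nyquist signaling in the finite time-bandwidth product regime, arXiv:2312.01253.

\bibitem{LW} H. J. Landau and H. Widom, Eigenvalue distribution of time and frequency limiting, \emph{J. Math. Anal. Appl.} 77 (1980).

\bibitem{LS} A. Laptev and Yu. Safarov, Szeg\H{o} type limit theorems, \emph{J. Funct. Anal.} 138 (1996).

\bibitem{NP} I. Nourdin and G. Peccati, Stein's method on Wiener chaos, \emph{Probab. Theory Related Fields} 145 (2009).

\bibitem{PPV09} Y. Polyanskiy, H. V. Poor and S. Verd\'u, Dispersion of Gaussian channels, \emph{Proc. IEEE Int. Symp. Inform. Theory}, 2009.

\bibitem{PPV} Y. Polyanskiy, H. V. Poor and S. Verd\'u, Channel coding rate in the finite blocklength regime, \emph{IEEE Trans. Inform. Theory} 56 (2010).

\bibitem{STK} Y. Sakai, V. Y. F. Tan and M. Kova\v{c}evi\'c, Second- and third-order asymptotics of the continuous-time Poisson channel, arXiv:1903.10438.

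\bibitem{SMG} J. Scarlett, A. Martinez and A. Guill\'en i F\`abregas, Refinements of the third-order term in the fixed error asymptotics of constant-composition codes, \emph{Proc. IEEE Int. Symp. Inform. Theory}, 2015.

\bibitem{Sh} C. E. Shannon, Communication in the presence of noise, \emph{Proc. IRE} 37 (1949).

\bibitem{TT} V. Y. F. Tan and M. Tomamichel, The third-order term in the normal approximation for the AWGN channel, \emph{IEEE Trans. Inform. Theory} 61 (2015); arXiv:1311.2337.

\bibitem{ToTa} M. Tomamichel and V. Y. F. Tan, A tight upper bound for the third-order asymptotics for most discrete memoryless channels, \emph{IEEE Trans. Inform. Theory} 59 (2013).

\bibitem{VH} S. Verd\'u and T. S. Han, A general formula for channel capacity, \emph{IEEE Trans. Inform. Theory} 40 (1994).

\bibitem{Wy} A. D. Wyner, The capacity of the band-limited Gaussian channel, \emph{Bell System Tech. J.} 45 (1966).

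\end{thebibliography}

\end{document}
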